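# Spin Gap of the One-Dimensional t-J-V Model Throughout the Dilute Pair Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $t$-$J$ chain with a nearest-neighbor repulsion $V$ is studied analytically. Two electrons bind for $J-V>2t$. We prove that, however weak this binding, the chain has a length-independent spin gap at all sufficiently low densities whenever $V$ exceeds the threshold for the binding of larger clusters. This threshold is shown to be finite. For small $t$, the gap is proved at every density below $2/3$ in the whole window $V<J<V/(2\ln2-1)$.

## I. Introduction

The $t$-$J$ chain is a Tomonaga-Luttinger liquid at small $J/t$ and is phase separated at large $J/t$. Ogata et al. [1] suggested that at low density a gas of bound singlets, with a spin gap, lies between the two. Such a gap changes the decay of the singlet pairing correlations from $r^{-1-1/K_\rho}$ to $r^{-1/K_\rho}$, where $K_\rho$ is the charge exponent.

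A nearest-neighbor repulsion $V$ protects the pairs against clustering [2,3]. Troyer, Tsunetsugu, Rice, Riera and Dagotto [4] examined this effect by exact diagonalization and quantum Monte Carlo on up to 96 sites. They found a widened precursor region to phase separation, with a spin gap. They also noted that at $t=0$ and quarter filling the gap exists for $V<J<V/(2\ln2-1)$, and asked whether it survives the hopping. Variational [5], level-crossing [6] and density-matrix renormalization [7] studies later located the gapped region at $V=0$. All of this evidence is numerical, and we know of no proof of a spin gap in this model at $t\neq0$ and positive density.

The difficulty is that the charge excitations need not be gapped, so the stability theory of gapped ground states does not apply. Grover [8], extending an argument of Aizenman et al. [9], recently overcame this for the attractive Hubbard model by a space-time Peierls argument. He obtains a spin gap at every chemical potential when the attraction exceeds $2(1+\sqrt2)W$, with $W=2t$ on a chain. That method requires the atomic pair energy to dominate the hopping. Here we also treat pairs that are arbitrarily large and weakly bound.

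We consider an open chain of $L$ sites with $N$ electrons, no double occupancy, and $t>0$:
$$
H=-t\sum_{i,\sigma}\mathcal P\,(c^\dagger_{i\sigma}c_{i+1,\sigma}+{\rm h.c.})\,\mathcal P+J\sum_i\Big(\mathbf S_i\cdot\mathbf S_{i+1}-\tfrac14n_in_{i+1}\Big)+V\sum_in_in_{i+1}. \tag{1}
$$
For even $N$, the spin gap $\Delta(N,L)$ is the lowest energy with total spin $S\ge1$ minus the lowest energy with $S=0$.

Put $U=J-V$. For $U>2t$ two electrons form a bound singlet of energy $2\mu_0$, where
$$
\mu_0=-t(\lambda+\lambda^{-1}),\qquad \lambda=2t/U<1 .
$$
Raising $V$ at fixed $U$ adds a nonnegative operator to $H$. We can therefore define the clustering threshold
$$
V_c(U)=\inf\{V:\ H\ge\mu_0N\ \text{ for all }N,L\}.
$$
For $V<V_c$, some group of electrons has a lower energy per particle than a pair. The half-line $V>V_c$ is thus the interior of the dilute pair regime.

**Theorem 1.** *Let $U>2t$.*

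*(a) $V_c(U)<\infty$.*

*For every $V>V_c(U)$ there are positive constants $c,C,\rho_0,\Delta_0$, depending only on $t,J,V$, such that:*

*(b) for even $N\le L/2$ the ground-state energy satisfies $cN^3/L^2\le E-\mu_0N\le CN^3/L^2$;*

*(c) $\Delta(N,L)\ge\Delta_0$ for all $L$ and all even $N$ with $2\le N\le\rho_0L$.*

In the dilute limit, therefore, no phase with gapless spin intervenes between pair formation and clustering. The condition $U>2t$ cannot be dropped: for $U\le2t$ and $V\ge0$, already $\Delta(2,L)\to0$.

**Theorem 2.** *Let $V<J<V/(2\ln2-1)$ and $0<\rho_0<2/3$. Put*
$$
\epsilon=\min\Big\{\frac{J-V}2,\ \frac{V-(2\ln2-1)J}{6}\Big\},\qquad a=\frac{2-3\rho_0}{4(1-\rho_0)} .
$$
*If $t\le a\epsilon/31000$, then $\Delta(N,L)\ge\epsilon/50$ for all $L$ and all even $N$ with $2\le N\le\rho_0L$.*

This answers the question of Ref. [4] in the entire classical window, including quarter filling.

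## II. Analytical methods

Throughout, $c$ and $C$ denote positive constants that depend only on the couplings, and $\Sigma=2S^z$.

### A. Cells

The holes cut the chain into $M=L-N+1$ cells. Cell $y$ holds a string of $m_y\ge0$ adjacent electrons. With the creation operators ordered by position, no fermionic signs arise. The Hilbert space is a product over cells, and
$$
H=\sum_{y=1}^MH_y+\sum_{y=1}^{M-1}T_y,\qquad H_y=-U(m_y-1)+J\sum_{j=1}^{m_y-1}P_j . \tag{2}
$$
Here $P_j$ is the triplet projector on the $j$th bond of the string, and $H_y=0$ on an empty cell. The hopping is $T_y=-t(A_y+A_y^\dagger)$, where the partial isometry $A_y$ moves the last electron of cell $y$ to the front of cell $y+1$. If $o_y$ projects on $m_y\ge1$, then $A_y=o_{y+1}A_yo_y$, and so
$$
\pm T_y\le t(o_y+o_{y+1}). \tag{3}
$$
From now on we hold $M$ fixed and let $N$ vary. We write $E(N)$ for the ground-state energy.

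We will use a standard identity. If a Hamiltonian $K$ with hopping amplitudes $-t$ annihilates a positive function $\varphi$, then for finitely supported real $f$,
$$
\langle\varphi f,K\varphi f\rangle=t\sum_{\text{edges }\{p,p'\}}\varphi_p\varphi_{p'}(f_p-f_{p'})^2 . \tag{4}
$$

For a singlet in cells $y_1\le y_2$ and $U>2t$, the function $\varphi=\lambda^{y_2-y_1}$ has energy $2\mu_0$. Let $E_2(r)$ be the lowest singlet energy of two electrons in $r$ cells. Taking $f=\sin\frac{\pi y_1}{r+1}\sin\frac{\pi y_2}{r+1}$ in (4) gives
$$
E_2(r)\le2\mu_0+C/r^2 . \tag{5}
$$
For $J<0$ a triplet binds more strongly than the singlet. Hence $V>V_c$ implies $J\geq0$.

**Lemma 1.** *Let $O=\sum_y\langle o_y\rangle$ in an $N$-electron ground state $\psi$. Whenever the denominator is positive,*
$$
E(N+2)-E(N)\le E_2(r)+\frac{2tO}{M-r+1-rO}. \tag{6}
$$

*Proof.* Let $Q$ project on a given window of $r$ cells being empty. Insert the two-electron ground state into that window of $Q\psi$. The variational principle gives
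$$
[E(N+2)-E(N)-E_2(r)]\,\|Q\psi\|^2\le\langle Q\psi,(H-E(N))Q\psi\rangle=-\langle Q\psi,H(1-Q)\psi\rangle .
$$
Only the bonds $(y,y+1)$ at the ends of the window contribute, each by at most $\frac t2\langle o_y+o_{y+1}\rangle$. Sum over all windows and use $\sum\|Q\psi\|^2\ge M-r+1-rO$. ∎

### B. An auxiliary Hubbard chain

For $U>2t$ we compare (2) with the attractive Hubbard model on an interval $I$,
$$
K_I=\sum_{x,y,\sigma}k_{xy}c^\dagger_{x\sigma}c_{y\sigma}-u\sum_xd_x,\qquad d_x=n_{x\uparrow}n_{x\downarrow}.
$$
Here $k_{xy}=|\mu_0|\delta_{xy}-t\delta_{|x-y|,1}$ and $u=2t(\lambda^{-1}-\lambda)$. With this choice, $\lambda^{|x-y|}$ is a two-particle solution of zero energy on $\mathbb Z^2$. Note that $k\ge g:=|\mu_0|-2t>0$. Let $N_I$, $\Sigma_I$ and $D_I=\sum_xd_x$ refer to the interval.

**Lemma 2.** *For $N_I\ge1$,*
$$
K_I\ge\frac{t\lambda}{32}\sum_{x\in I}\frac{n_x}{{\rm dist}(x,\mathbb Z\setminus I)^2},\qquad K_I\ge\frac{g\,\Sigma_I^2}{4N_I},\qquad K_I\ge gN_I-uD_I . \tag{7}
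$$

*Proof.* The third bound follows from $k\ge g$. For the others it suffices to consider real unit vectors with fixed $N_\uparrow,N_\downarrow$.

Following Lieb [10], write such a vector as a matrix $\Psi$ between the two spinless Fock spaces. Put $R_\uparrow=(\Psi\Psi^T)^{1/2}$ and $R_\downarrow=(\Psi^T\Psi)^{1/2}$. The singular value decomposition and the Schwarz inequality give [11]
$$
\langle d_x\rangle={\rm Tr}(\Psi^Tn_x\Psi n_x)\le\prod_\sigma[{\rm Tr}(R_\sigma n_xR_\sigma n_x)]^{1/2}=\prod_\sigma\|c_xR_\sigma c_x^\dagger\|_2 ,
$$
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Fix $x$ and $\sigma$, and let $\gamma_\sigma$ be the one-body density matrix of spin $\sigma$. If $c_xR_\sigma c_x^\dagger\ne0$, let $R'\ge0$ be this matrix normalized in $\|\cdot\|_2$, and define
$$
\alpha_{yz}={\rm Tr}(R'c_yR_\sigma c_z^\dagger).
$$
This matrix is real, symmetric and positive semidefinite. For real vectors $f,f'$, with $c(f)=\sum_y f_yc_y$,
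$$
|f\cdot\alpha f'|\le\|c(f)R_\sigma\|_2\,\|c(f')^\dagger R'\|_2\le(f\cdot\gamma_\sigma f)^{1/2}\,|f'| .
$$
Thus $\alpha^2\le\gamma_\sigma$. The square root is operator monotone, so $\alpha\le w_\sigma:=\gamma_\sigma^{1/2}$. Since $\alpha_{xx}=\|c_xR_\sigma c_x^\dagger\|_2$, we obtain
$$
\langle d_x\rangle\le(w_\uparrow)_{xx}(w_\downarrow)_{xx}.
$$
With $F(w)=2\,{\rm Tr}(kw^2)-u\sum_xw_{xx}^2$ and $v=w_\uparrow-w_\downarrow$, this yields
$$
\langle K_I\rangle\ge\tfrac12F(w_\uparrow)+\tfrac12F(w_\downarrow)+\tfrac u2\sum_xv_{xx}^2 . \tag{8}
$$

For symmetric $w$, $F(w)$ is the two-particle energy of the function $w_{xy}$, extended by zero. Apply (4) with $\varphi=\lambda^{|x-y|}$, and group the edges into the paths $(x,y)\to(x+1,y)\to(x+1,y+1)$. Both edges of such a path have weight at least $\lambda\varphi_{xy}^2$, so
$$
F(w)\ge\frac{t\lambda}2\sum_{x,y}(w_{x+1,y+1}-w_{xy})^2\ge\frac{t\lambda}{16}\sum_x\frac{(w^2)_{xx}}{{\rm dist}(x,\mathbb Z\setminus I)^2}.
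$$
The last step is the discrete Hardy inequality along each diagonal, averaged over the two ends of $I$. This proves the first bound.

By the parallelogram law and $F\ge0$, the right side of (8) is at least $\frac14F(v)+\frac u2\sum_x v_{xx}^2\ge\frac g2\|v\|_2^2$. Finally,
$$
|\Sigma_I|=|{\rm Tr}\,v(w_\uparrow+w_\downarrow)|\le\|v\|_2\sqrt{2N_I},
$$
which gives the second bound. ∎

**Lemma 3.** *Let $Y=t\sum_{x\ne y}\lambda^{|x-y|}d_xn_y$ and $Z=\sum_{x\ne y}\lambda^{|x-y|}n_{x\uparrow}n_{y\uparrow}$. Then $K_I+Y\ge cZ$, with $c$ independent of $I$.*

*Proof.* Assume $|I|\ge2$. Let $\zeta$ be the largest number for which $K'=K_I+Y-\zeta Z\ge0$ on the whole Fock space. By Lemma 2, $K_I$ is positive definite off the vacuum. Hence there is a $\psi$ with $K'\psi=0$ and $\langle Z\rangle>0$, and it satisfies $\langle Y\rangle\le\zeta\langle Z\rangle$.

Put $\xi_{xy}=c_{y\uparrow}c_{x\uparrow}\psi$. Then
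$$
0\le\sum_{x,y}\lambda^{|x-y|}\langle\xi_{xy},K'\xi_{xy}\rangle=\sum_{x,y}\lambda^{|x-y|}\,{\rm Re}\,\langle\xi_{xy},[K',c_{y\uparrow}c_{x\uparrow}]\psi\rangle .
$$
We bound the four parts of the commutator.

- Neighboring weights differ by a factor $\lambda^{\pm1}$. The one-body part therefore contributes at most $-2g'\langle Z\rangle$, where $g'=|\mu_0|-t(\lambda^{1/2}+\lambda^{-1/2})>0$.
- The attraction contributes $2u\sum_{x\neq y}\lambda^{|x-y|}\langle d_xn_{y\uparrow}\rangle\le(2u/t)\langle Y\rangle$.
- Removing electrons cannot raise $Y$, so $Y$ contributes at most zero.
- Removing two electrons lowers $Z$ by at most $8\lambda/(1-\lambda)$, so $-\zeta Z$ contributes at most $8\lambda\zeta\langle Z\rangle/(1-\lambda)$.

It follows that $\zeta\ge g'/[u/t+4\lambda/(1-\lambda)]$. ∎

## III. Phase separation

We now show that a strong enough repulsion prevents clustering, and that the pair gas has a positive pressure whenever $V>V_c$. Dagotto and Riera [3] related the large-$V$ limit to the attractive Hubbard model. The two models have different hopping amplitudes, but an isometry turns the relation into an exact identity.

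Call a cell *regular* if it is empty, holds one electron, or holds a two-electron singlet $|s\rangle$. All other cell states $|\beta\rangle$ are *irregular*. Let $D$ count the singlet cells, and let $N_{\rm irr}$ count the electrons in irregular cells.

Map each cell into a Hubbard site tensored with an auxiliary register:
$$
|0\rangle\mapsto|0\rangle|\emptyset\rangle,\qquad|\sigma\rangle\mapsto|\sigma\rangle|\emptyset\rangle,\qquad|s\rangle\mapsto\frac{|d\rangle|\emptyset\rangle+|0\rangle|s\rangle}{\sqrt2},\qquad|\beta\rangle\mapsto|0\rangle|\beta\rangle ,
$$
where $|d\rangle=c^\dagger_\uparrow c^\dagger_\downarrow|0\rangle$. Let $\Gamma$ be the product of these isometries, and put $\tilde K=\Gamma^\dagger K_{[1,M]}\Gamma$.

With operators ordered by site, a Hubbard hop also moves a spin between the facing ends of two sites, with no further sign. Joining opposite spins gives $\pm|d\rangle$ in the Hubbard model. In (2) it gives a component $\pm1/\sqrt2$ along $|s\rangle$, and $\Gamma$ supplies exactly this factor. The diagonal terms also agree, because $\frac12(2|\mu_0|-u)=2|\mu_0|-U$. Hence
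$$
H-\mu_0N=\tilde K+\sum_y(H_y-\mu_0m_y)_{\rm irr}+\sum_y(T_y-\Pi_yT_y\Pi_y). \tag{9}
$$
The subscript restricts to irregular states, and $\Pi_y$ projects on cells $y$ and $y+1$ both being regular.

Call a site a *wall* if its register is not $\emptyset$. Walls are empty Hubbard sites. An expectation of $\tilde K$ is therefore an average, over the states of the registers, of $\sum_IK_I$, where $I$ runs over the intervals between walls. Each singlet cell becomes a wall independently with probability $1/2$.

Let $X_y$ project on those regular states of cells $y,y+1$ that a hop can make irregular. These are a singlet next to an occupied regular cell, and two single electrons in a triplet.

**Lemma 4.** *For every integer $q\ge1$, with constants independent of $q$ and $M$,*
$$
\sum_yX_y\le C\tilde K,\qquad\frac{D^3}{M^2}\le C\tilde K,\qquad N\le C(\tilde K+D+N_{\rm irr}), \tag{10}
$$
$$
|\Sigma|\le Cq\,(\tilde K+2^{-q}N)+N_{\rm irr}. \tag{11}
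$$

*Proof.* Let $\delta_y$ be the distance from $y$ to the nearest other singlet cell or to $\{0,M+1\}$. With probability at least $1/4$, an occupied regular cell $y$ is not a wall, while a wall or a chain end lies at distance $\delta_y$. The first bound in (7) gives
$$
\tilde K\ge\frac{t\lambda}{128}\,\mathcal W,\qquad\mathcal W=\sum_{y\ {\rm regular}}\frac{m_y}{\delta_y^2}.
$$

The part of $\sum_y X_y$ that involves a singlet cell is at most $2\mathcal W$. Also $\Gamma^\dagger Y\Gamma\le C\mathcal W$, since $\sum_{r\ge\delta}\lambda^r\le C/\delta^2$. By Lemma 3, $C\tilde K$ then dominates the number of adjacent pairs of cells that each hold a single up spin. Averaging over spin rotations, which leave $\tilde K$ invariant, turns the projector on $\uparrow\uparrow$ into one third of the triplet projector. This proves the first bound in (10).

The distances $\delta_y$ of the singlet cells sum to at most $M$. By convexity $\mathcal W\ge D^3/M^2$, which is the second bound. The last bound in (7) gives $\tilde K\ge g(N-N_{\rm irr}-D)-uD/2$, which is the third.

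For (11), put $B_I=D_I\mathbf 1[D_I>2q]$. In a sector of fixed $N_I\geq1$ and $\Sigma_I$, Lemma 2 gives
$$
K_I+uB_I\ge\max\Big\{\frac{g\Sigma_I^2}{4N_I},\ gN_I-2uq\Big\}\ge\frac cq|\Sigma_I| .
$$
For the last step, use the second entry if $gN_I\ge4uq$. Otherwise use the first, together with $\Sigma_I^2\ge|\Sigma_I|$.

A singlet contributes to $\sum_IB_I$ only if the next $q$ singlets on one of its two sides all fail to become walls. The average of $\sum_IB_I$ is therefore at most $2^{1-q}D\le2^{-q}N$. Since $|\Sigma|\le\sum_I|\Sigma_I|+N_{\rm irr}$, we obtain (11). ∎

**Proof of Theorem 1(a).** We have $(1-\Pi_y)T_y\Pi_y=(1-\Pi_y)T_yX_y$ and $\|T_y\|\le2t$. For any $s>0$ it follows that
$$
T_y-\Pi_yT_y\Pi_y\ge-sX_y-(2t+4t^2/s)(1-\Pi_y).
$$
By (10) we can fix $s$, depending only on $t$ and $U$, so that $s\sum_y X_y\le\tilde K/2$. Moreover $\sum_y(1-\Pi_y)\le N_{\rm irr}$.

On three spins $P_1+P_2\ge\frac12$. An irregular cell thus has $\sum_jP_j\ge(m_y-1)/6$. For $J\ge6U$ this gives
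$$
(H_y-\mu_0m_y)_{\rm irr}\ge\tfrac12m_y(J/6-U).
$$
Inserting these bounds into (9) shows that, for all sufficiently large $V$,
$$
H-\mu_0N\ge\tfrac12\tilde K+tN_{\rm irr}\ge0.\qquad∎ \tag{12}
$$

This estimate extends to the whole pair regime. Given $V>V_c$, choose $V_1\in(V_c,V)$ and a value $V_2>V$ for which (12) holds. At fixed $U$ the Hamiltonian is affine in $V$, so $H(V)$ is a convex combination of $H(V_1)\ge\mu_0N$ and $H(V_2)$. Hence
$$
H-\mu_0N\ge c\,(\tilde K+N_{\rm irr})\qquad\text{for every }V>V_c . \tag{13}
$$

**Proof of Theorem 1(b).** Here $N\le M$ and $L/2\le M\le L$. By (10) and (13), either $E-\mu_0N\ge cN$ or $\langle D\rangle\ge cN$. In both cases $E-\mu_0N\ge cN^3/M^2$. For the upper bound, place one pair in each of $N/2$ disjoint windows of $\lfloor2M/N\rfloor$ cells and use (5). ∎

The energy density is thus not linear on any density interval starting at zero. The electrons do not separate from the vacuum.

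## IV. Spin gap

The estimates above allow errors proportional to the volume, whereas the spin gap is a difference of order one. The next lemma closes this gap in accuracy. Like Refs. [8,9], it rests on a Peierls argument in space-time. It is applied to block averages of the accumulated spin, so it needs no small ratio of hopping to binding energy.

### A. A criterion

**Lemma 5.** *Let $J\ge0$. Suppose that $\mu$, $h>0$ and an integer $\ell\ge40$ satisfy $h\ell\ge128000\,t$. Suppose also that, for every number $M$ of cells,*
$$
H-(\mu+6t/\ell)N-h|\Sigma|\ge-\frac{hM}{120\,\ell}. \tag{14}
$$
*Fix $M$ and an even $N_0$, and assume that $E(N+2)-E(N)\le2\mu$ for all even $N<N_0$. Then the spin gap at $N_0$ is at least $h/25$.*

*Proof.* Let $\mathcal E=\min_{N\le N_0}[E(N)-\mu N]$, and put $\mathcal K=H-\mu N-\mathcal E$ on the sectors $N\le N_0$. We will show that $\mathcal K\ge h/25$ whenever $\Sigma\ne0$.

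This suffices. The minimum $\mathcal E$ is then attained with $\Sigma=0$, hence at even $N$, hence by assumption at $N_0$. Every multiplet with $S\ge1$ has a member with $\Sigma\ne0$.

Extend the chain on both sides by permanently empty cells. On the bond $x=(x,x+1)$ define $\Phi_x=\sum_{y\le x}\Sigma_y$. Divide $\mathbb Z$ into consecutive blocks $\Lambda_b$ of length $\ell$, and put
$$
\phi_b=\frac1\ell\sum_{x\in\Lambda_b}\Phi_x,\qquad\Theta_b=\frac1{\ell^2}\sum_{x\in\Lambda_b}\sum_{x'\in\Lambda_{b+1}}|\Phi_{x'}-\Phi_x| .
$$
Since $\Phi$ is integer valued,
$$
{\rm dist}(\phi_b,\mathbb Z)\le\Theta_b,\qquad|\phi_{b+1}-\phi_b|\le\Theta_b . \tag{15}
$$

*Step 1: a local energy bound.* For every finite set $\mathcal A$ of blocks,
$$
\mathcal K\ge h\sum_{b\in\mathcal A}\Theta_b-\frac h{40}|\mathcal A| . \tag{16}
$$

To prove this, choose $x_b\in\Lambda_b$ independently and uniformly, and let $I_b=\{x_b+1,\dots,x_{b+1}\}$. Independently choose an integer $n\geq0$ with ${\rm Prob}(n\ge j)=2^{-j}$. Detach every $I_b$ with ${\rm dist}(b,\mathcal A)\le n$ by separating off the hopping terms at both its ends. Thus $I_b$ is detached with probability $\chi_b=2^{-{\rm dist}(b,\mathcal A)}$, and $\sum_b\chi_b\le3|\mathcal A|$.

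On the remaining cells $H-\mu N\ge\mathcal E$, because each of their states extends to the full chain with the detached cells empty. Apply (14) to each detached interval and (3) to each cut bond, and average.

Consider a cell $y\in\Lambda_b$, and let $\chi=\min(\chi_{b-1},\chi_b)$. The cell lies in a detached interval with probability at least $\chi$, so it gains at least $6t\chi m_y/\ell$. Its two bonds are cut with probabilities at most $2\chi/\ell$ and $4\chi/\ell$, so it loses at most the same amount. Finally, the averages of $|I_b|$ and $|\Sigma_{I_b}|$ are $\ell$ and $\Theta_b$. This proves (16).

*Step 2: a weighted propagator bound.* Let $\tau=20/h$, and split $\mathcal A$ into disjoint sets $\mathcal A_0,\mathcal A_+,\mathcal A_-$. For $0\le s\le\tau$ put
$$
G_s=hs\sum_{b\in\mathcal A_0}\Theta_b+20\sum_{b\in\mathcal A_+}\phi_b-20\sum_{b\in\mathcal A_-}\phi_b .
$$
We claim that
$$
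\|e^{G_\tau}e^{-\tau\mathcal K}e^{-G_0}\|\le e^{|\mathcal A|}. \tag{17}
$$

The operator $G_s$ commutes with every $H_y$. A hop across $x\in\Lambda_b$ changes only $\Phi_x$, and by one unit. It therefore changes $G_s$ by at most
$$
\theta_x=\frac{20}{\ell}\,[\mathbf 1_{\mathcal A}(b)+\mathbf 1_{\mathcal A}(b-1)]\le1 .
$$
In the Hermitian part of $e^{G_s}T_xe^{-G_s}$, each matrix element of $T_x$ is multiplied by a factor between $1$ and $\cosh\theta_x\le1+\theta_x^2$. Each row has at most two nonzero elements. Hence
$$
{\rm Re}\,(e^{G_s}\mathcal Ke^{-G_s})\ge\mathcal K-2t\sum_x\theta_x^2\ge\mathcal K-\frac{3200\,t}{\ell}|\mathcal A|\ge\mathcal K-\frac h{40}|\mathcal A| .
$$
Together with (16), this shows that $\psi_s=e^{G_s}e^{-s\mathcal K}e^{-G_0}\psi$ obeys
$$
\frac d{ds}\|\psi_s\|^2\le\frac h{10}|\mathcal A|\,\|\psi_s\|^2 .
$$
Integrating up to $\tau$ gives (17).

*Step 3: the Peierls argument.* Fix a sector with $\Sigma\ne0$, and let $\mathcal K_{\min}$ be the lowest eigenvalue of $\mathcal K$ there. Number the electrons from left to right. Multiply each configuration $\omega$ by $-1$ for every down spin with an odd number. All off-diagonal elements of $\mathcal K$ are then nonpositive. So every term is nonnegative in
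$$
\mathcal Z_n=\sum_{\omega_0,\dots,\omega_n}\ \prod_{i=1}^n\langle\omega_i|e^{-\tau\mathcal K}|\omega_{i-1}\rangle ,
$$
and $\mathcal Z_n\ge{\rm Tr}\,e^{-n\tau\mathcal K}\ge e^{-n\tau\mathcal K_{\min}}$.

Call the point $(b,i)$, $1\le i\le n$, *bad* of type $0$ if $\Theta_b(\omega_i)\ge\frac14$. Call it bad of type $\pm$ if $\pm[\phi_b(\omega_i)-\phi_b(\omega_{i-1})]\ge\frac14$. Label every other point by the integer nearest to $\phi_b(\omega_i)$.

By (15), labeled points that are horizontal or vertical neighbors carry the same label. Far to the left the label is $0$, and far to the right it is $\Sigma\ne0$. No nearest-neighbor path of labeled points can therefore cross from left to right. By planar duality, every history contains a self-avoiding path of bad points, with diagonal steps allowed, from row $1$ to row $n$.

Fix such a path with $j\ge n$ points, and a type for each point. Let $G^{(i)}$ be the function of Step 2 built from the points of row $i$. The indicator that the path is bad with these types is at most
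$$
e^{-5j}\prod_i\exp[G^{(i)}_\tau(\omega_i)-G^{(i)}_0(\omega_{i-1})].
$$
By (17), these histories contribute at most $e^{-4j}$ times the dimension of the sector. There are at most $C_M24^j$ paths with types, and $24e^{-4}<e^{-4/5}$. Hence $\mathcal Z_n\le C'e^{-4n/5}$, with $C'$ independent of $n$. Letting $n\to\infty$ gives $\mathcal K_{\min}\ge4/(5\tau)=h/25$. ∎

### B. Low density

**Proof of Theorem 1(c).** Write $K=H-\mu_0N$ and $\ell=2^q$. By (11) and (13), there is a $c_1>0$, independent of $q$, such that
$$
\frac{c_1}q|\Sigma|\le\frac K3+\frac t\ell N .
$$
For large $q$, (10) and (13) give
$$
\frac{8t}\ell N\le\frac K3+\frac C\ell D\le\frac{2K}3+C\ell^{-3/2}M .
$$
The second step uses $K\ge cD^3/M^2$ and maximizes over $D$. Adding the two inequalities,
$$
K-\frac{7t}\ell N-\frac{c_1}q|\Sigma|\ge-C\ell^{-3/2}M .
$$
Take $\mu=\mu_0+t/\ell$ and $h=c_1/q$. For one sufficiently large $q$, both (14) and $h\ell\ge128000\,t$ hold. Fix this $q$.

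By (5), we can choose $r$ with $E_2(r)\le2\mu_0+t/\ell$. Let $2\le N_0\le\rho_0L$ and $M=L-N_0+1$. For $N<N_0$ we have $O\le\rho_0L$, so the last term of (6) is at most $2t\rho_0/(1-\rho_0-2r\rho_0)$. This is below $t/\ell$ if $\rho_0$ is small. Lemma 5 now applies, with $\Delta_0=c_1/(25q)$. ∎

### C. Strong coupling

Let $e_m$ be the ground-state energy of $\sum_j(\mathbf S_j\cdot\mathbf S_{j+1}-\frac14)$ on an open chain of $m$ spins. We use two published facts. The first is $e_m/m\to-\ln2$ [12]. The second is the reflection inequality $2e_{m+n}\ge e_{2m}+e_{2n}$ for $m,n\ge1$ [13].

The inequality makes $e_{2j}$ concave in $j\geq1$. Its increments are therefore at least their limit, $-2\ln2$. It also bounds $e_{2j+1}$ below by the mean of $e_{2j}$ and $e_{2j+2}$. Since $e_2=-1$, we get $e_m\ge-1-(m-2)\ln2$ for all $m\ge2$. For a cell with $m\ge3$ electrons it follows that
$$
H_y+\frac U2m\ge\frac{m-2}2\,[V-(2\ln2-1)J]\ge\epsilon m . \tag{18}
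$$
The final bound $\epsilon m$ also holds for a single electron and for a triplet. The left side vanishes on empty and singlet cells.

**Proof of Theorem 2.** Take $\ell=40$, $h=\epsilon/2$ and $\mu=-U/2+t/a$. Then $h\ell\ge128000\,t$. We use (18), $T_y\ge-2t$, $|\Sigma|\le\sum_y|\Sigma_y|$ and $a\le\frac12$. They bound the left side of (14) below by
$$
-\Big[2\Big(\frac ta+\frac{6t}{40}\Big)+2t\Big]M\ge-3.15\,\frac taM\ge-\frac{\epsilon M}{9600}.
$$
This is (14).

Let $N_0\le\rho_0L$ and $M=L-N_0+1$. For even $N<N_0$ we have $N/2\le(1-2a)M$. A product of singlet cells shows that $E(N)\le-UN/2$. If $N_1$ counts the singly occupied cells, then $H+UN/2\ge UN_1/2-2tM$. In a ground state, therefore, $\langle N_1\rangle\le4tM/U\le2aM$, and
$$
O\le\tfrac12(N+\langle N_1\rangle)\le(1-a)M .
$$
Lemma 1 with $r=1$ gives $E(N+2)-E(N)\le-U+2t/a=2\mu$. Lemma 5 completes the proof. ∎

## V. Spin correlations

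The gap also controls the spin correlations. Under the hypotheses of Theorem 1(c) or Theorem 2, the ground state satisfies
$$
|\langle S_i^zS_j^z\rangle|\le Ce^{-c|i-j|}
$$
uniformly in $L$. The argument is that of Hastings and Koma [14]; we check that it needs no charge gap.

Take a real singlet ground state $\psi$. The vectors $S^z_i\psi$ have total spin one. Hence $\langle S^z_i(s)S^z_j\rangle=\int e^{-i\omega s}d\nu(\omega)$, where $\nu$ is real, has total variation at most $\frac14$, and is supported on $\omega\ge\Delta$. The identity
$$
\int_0^\infty\frac{\sin\omega s}{s}\,e^{-s^2/T^2}ds=\frac\pi2\,{\rm erf}(\omega T/2)
$$
then gives
$$
|\langle S^z_iS^z_j\rangle|\le\frac1\pi\int_0^\infty\frac{e^{-s^2/T^2}}s\,\|[S^z_i(s),S^z_j]\|\,ds+\frac14e^{-\Delta^2T^2/4}.
$$
For $i\ne j$, the Lieb-Robinson bound for the commutator is $Ce^{-|i-j|}(e^{v_0s}-1)$, with $v_0$ depending only on the couplings. Choosing $T^2=|i-j|/v_0^2$ proves the claim.

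## VI. Correlation exponents

This section is not rigorous, and nothing above depends on it. It uses second-order perturbation theory and, as in Ref. [4], assumes a Luttinger-liquid charge sector.

For small $t$ inside the window of Theorem 2, the singlet cells are hard-core bosons. A singlet beside an empty cell has hopping amplitude $-t^2/U$ and gains an energy $t^2/U$.

Two adjacent singlets can instead pass an electron in either direction. The resulting three-spin string has weights $\frac34$ and $\frac14$ on levels at excitation energies $J/2$ and $3J/2$. The energy gain is $10t^2/(3J)$. The bosons therefore form an XXZ chain with anisotropy
$$
\eta=\frac{5V}{3J}-\frac23,\qquad-0.023<\eta<1 .
$$

Let $K_b$ be their Luttinger parameter, equal to one for free hard-core bosons. Passing from cells to sites multiplies number fluctuations by $1-\rho$, where $\rho=N/L$. Thus $K_\rho=2(1-\rho)^2K_b$. Aligia [15] made a similar reduction for the extended Hubbard model.

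As $\rho\to0$ we obtain $K_\rho\to2$, so singlet pairing dominates. At quarter filling the XXZ chain is half filled, and its known exponent [16] gives
$$
K_\rho=\frac{\pi}{4(\pi-\arccos\eta)}<0.51 .
$$
This indicates that the superconducting strip found at quarter filling in Ref. [4] ends at a finite $V/t$, although the spin gap persists.

## VII. Conclusions

We have proved that the spin gap seen numerically in the $t$-$J$-$V$ chain exists in the thermodynamic limit. At low density it is present throughout the interior of the pair regime, for arbitrarily weak binding. At small hopping it is present in the whole classical window, at every density below $2/3$.

Several points remain open. The constants are far from optimal, and the proofs do not reach quarter filling at the moderate couplings simulated in Ref. [4]. Dominant superconducting correlations are not proved.

We have also shown only that $V_c(U)$ is finite, not that it is ever negative. For the pure $t$-$J$ model, Theorem 1 therefore reduces the low-density spin gap to the energy inequality $V_c<0$. Numerically, no clustering is found among up to eight electrons for $2<J/t<3$ [7]. A proof of this inequality would establish the spin-gap phase at $V=0$ as well.
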